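\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ci}{\mathbb{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\begin{document}

\title{Time-periodic solutions of contact Hamilton-Jacobi equations on the circle by Perron's method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang, Yan and Zhao proved that the equation
\[
\partial_t w+H(x,\partial_x w,w)=0,\quad (x,t)\in\ci\times[0,+\infty),
\]
has infinitely many nontrivial time-periodic viscosity solutions with different periods, provided that $H$ is strictly decreasing in $w$ and satisfies a non-degeneracy condition. We give a short proof. After a change of variables, the solution is the largest subsolution lying between $\epsilon d^2$ and $Cd$, where $d$ is the distance to a set that rotates around the circle. Being the largest, it has the same periods as $d$. The proof uses no action functions, Aubry sets, solution semigroup or comparison principle. The only result of viscosity theory that it quotes is Perron's method.

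\medskip
\noindent\textbf{Keywords.} Hamilton-Jacobi equations, periodic solutions, Perron's method
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Let $\ci=\R/\Z$. Functions on $\ci$ are identified with $1$-periodic functions on $\R$. We consider a $C^\infty$ Hamiltonian $H=H(x,p,u)$ on $\ci\times\R\times\R$ under the following assumptions, labelled as in \cite{WYZ}:
\begin{itemize}
\item[\bf(H1)] $H_{pp}>0$ everywhere;
\item[\bf(H2)] $H(x,p,u)/|p|\to+\infty$ as $|p|\to\infty$, for every $(x,u)$;
\item[\bf(H4)] $-\kappa\leqslant H_u\leqslant-\delta$ everywhere, for some constants $\kappa,\delta>0$.
\end{itemize}
The subject of this paper is the evolution equation
\begin{equation}\label{E}\tag{E}
\partial_t w+H(x,\partial_x w,w)=0,\quad (x,t)\in\ci\times[0,+\infty),
\end{equation}
whose stationary form is
\begin{equation}\label{S}\tag{S}
H(x,u'(x),u(x))=0,\quad x\in\ci.
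\end{equation}
A number $\tau>0$ is a \emph{period} of $w$ if $w(x,t+\tau)=w(x,t)$ for all $(x,t)$. A periodic solution is \emph{nontrivial} if the infimum of its periods is positive.

\subsection{What is known and what we ask}

Equation \eqref{S} has exactly one forward weak KAM solution $u_+$ \cite{WWY2,WWY3}. The definition, which is all we shall use about $u_+$, is recalled in the Appendix. Write $\mathcal D(u_+)$ for the set where $u_+$ is differentiable. Wang, Yan and Zhao \cite{WYZ} discovered that \eqref{E}, although autonomous, has nontrivial periodic solutions whenever
\begin{itemize}
\item[\bf(A)] $H_p(x,u_+'(x),u_+(x))\neq0$ for all $x\in\mathcal D(u_+)$.
\end{itemize}
Their proof rests on the variational and Aubry-Mather theories of contact Hamiltonian systems \cite{WWY,WWY1,WWY2,WWY3}, and runs as follows.
\begin{itemize}
\item The Aubry set is shown to be a periodic orbit, and $u_+$ to be smooth.
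\item A periodic solution is obtained as a long-time limit of implicit action functions based on that orbit. Comparison with an explicit subsolution shows that the limit depends on time.
\item Shorter periods are produced by taking minima of time translates.
\end{itemize}

We ask whether the solutions can be obtained directly from the equation. An example suggests how. If $H=p+\frac12p^2-u$, then $u_+=0$, and $\frac12\dist(x-t,\frac1n\Z)^2$ is a viscosity solution with least period $\frac1n$. For general $H$ there is no such formula. But the same distance function still provides a subsolution and a supersolution, and this is enough.

\subsection{Main results}

We prove \cite[Theorem 1.1]{WYZ} in the following form.

\begin{theorem}\label{main}
Assume (H1), (H2), (H4) and (A). Then \eqref{E} has infinitely many nontrivial time-periodic viscosity solutions with different periods.

More precisely, $u_+$ is a $C^\infty$ solution of \eqref{S}. Put
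\[
B(x):=H_p(x,u_+'(x),u_+(x)),\qquad \T:=\int_0^1\frac{dx}{|B(x)|}.
\]
For every integer $n\geqslant1$, equation \eqref{E} has a continuum of Lipschitz viscosity solutions with least period $\T/n$, no two of which are time translates of each other.
\end{theorem}

\begin{remark}\rm
We comment on the relation to \cite{WYZ}.
\begin{itemize}
\item[(i)] The number $\T$ is the one used there. Indeed, differentiating \eqref{S} shows that if $\dot x=B(x)$, then $(x,u_+'(x),u_+(x))$ solves the characteristic system
\[
\dot x=H_p,\qquad \dot p=-H_x-pH_u,\qquad \dot u=pH_p-H,
\]
and this orbit goes once around $\ci$ in time $\T$.
\item[(ii)] The complement in \cite[Remark 1.2]{WYZ} that \eqref{S} has no other viscosity solution is recovered in Remark \ref{unique}. The further theorems of \cite{WYZ}, on bifurcation and on long-time convergence, are not treated here.
\end{itemize}
\end{remark}

\subsection{Historical remarks}

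Two later papers extend \cite{WYZ} with the same variational tools. Xu, Yan and Zhao \cite{XYZ} replace the monotonicity in $u$ by a condition on an average of $H_u$; see Remark \ref{average}. Wang, Yan and Zhao \cite{WYZ2} treat Hamiltonians $H(p,u)$ on $\mathbb T^n$, and control the period by starting from a closed set transported by the characteristic flow. Our set $\Sigma$ below plays the same role. Periodic solutions of equations with time-periodic data are an older subject, for which we refer to \cite{BR,IM}.

Several ingredients of our proof are borrowed. The phase $\theta$ and the idea of a small travelling subsolution come from \cite{WYZ}: our $\epsilon d^2$ is a piecewise quadratic version of their sine function. Perron's method for viscosity solutions is due to Ishii \cite{I}. Lemma \ref{smooth} uses the familiar fact that, in one dimension, the derivative of a solution can jump in only one direction. Lemma \ref{lip} is an instance of the regularizing effect of superlinear Hamiltonians \cite{L}. As in Barles and Chasseigne \cite{BC}, we bound the time derivative from below by means of an exponential change of unknown, which we implement as a sup-convolution in time.

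What we add is the supersolution $Cd$ and the use of the largest subsolution below it. Its maximality gives both its periodicity and its continuity. No long-time limit is taken, and all periods are obtained at once.

\section{Periodic solutions}

\subsection{Proof of Theorem \ref{main}}

The proof consists of three lemmas: $u_+$ is smooth, there are two barriers, and the largest subsolution between them is Lipschitz. Assumptions (H1), (H2), (H4) and (A) are in force.

\begin{lemma}\label{smooth}
The function $u_+$ is a $C^\infty$ solution of \eqref{S}.
\end{lemma}

\begin{proof}
Write $u=u_+$. By Proposition \ref{forward}(1), $u$ is Lipschitz and satisfies \eqref{S} on $\mathcal D(u)$. Let $m(x)$ be the minimum point of $H(x,\cdot,u(x))$. It is continuous and periodic in $x$. We claim that
\begin{equation}\label{neg}
H(x,m(x),u(x))<0\quad\text{for all }x.
\end{equation}
If this fails at $x_0$, then $H(x_0,\cdot,u(x_0))$ has no zero other than $m(x_0)$. So the bounded function $u'(x)$ tends to $m(x_0)$ as $x\to x_0$ in $\mathcal D(u)$. Integrating, we find that $u'(x_0)$ exists and equals $m(x_0)$, contrary to (A).

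By \eqref{neg} and Proposition \ref{forward}(2), the function $f(x):=u(x)-\int_0^xm$ has no local maximum on $\R$. Hence it is monotone. Otherwise there would be $a<b$ and $a'<b'$ with $f(a)<f(b)$ and $f(a')>f(b')$. As $f(x+1)-f(x)$ is constant, we could shift $a',b'$ by an integer so that $b<a'$, and $f$ would have an interior maximum on $[a,b']$.

Thus $u'\geqslant m$ a.e., or $u'\leqslant m$ a.e. Accordingly, $u'(x)=P(x,u(x))$ a.e., where $P(x,r)$ is always the larger, or always the smaller, zero of $H(x,\cdot,r)$. By \eqref{neg} and the implicit function theorem, $P$ is $C^\infty$ near the graph of $u$. So $u$ is $C^1$, and then $C^\infty$.
\end{proof}

By (A), the smooth function $B$ has no zero. So $\theta(x):=\int_0^x ds/B(s)$ is a diffeomorphism of $\R$, with $\theta(x+1)=\theta(x)\pm\T$. The substitution
\begin{equation}\label{subst}
w(x,t)=u_+(x)+v(\theta(x),t)
\end{equation}
preserves viscosity solutions and turns \eqref{E} into
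\begin{equation}\label{K}
v_t+K(y,v_y,v)=0,
\end{equation}
where
\[
K(\theta(x),q,r):=H\big(x,\,u_+'(x)+q/B(x),\,u_+(x)+r\big).
\]
The Hamiltonian $K$ is $\T$-periodic in $y$ and satisfies (H1), (H2) and (H4). Also $K(y,0,0)=0$ and $K_q(y,0,0)=1$. By convexity and Taylor's formula, there is $M>0$ such that
\begin{equation}\label{taylor}
K(y,q,0)\geqslant q\ \ \text{for all }q,\qquad K(y,q,0)\leqslant q+Mq^2\ \ \text{for }|q|\leqslant1.
\end{equation}
Moreover, uniformly for $y\in\R$ and bounded $r$,
\begin{equation}\label{growth}
K/|q|\to+\infty\quad\text{and}\quad qK_q-K\to+\infty\qquad\text{as }|q|\to\infty.
\end{equation}
The first limit is uniform by Dini's theorem, since $(K-K(y,0,r))/|q|$ increases with $|q|$ on each half-line. The second follows from the first, because for $\sigma=q/|q|$ convexity gives
\[
qK_q-K\geqslant\sigma K_q-K(y,\sigma,r)\geqslant\frac{K-K(y,0,r)}{|q|}-K(y,\sigma,r).
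\]

We study \eqref{K} on the whole plane $\R^2$. Fix a nonempty closed set $\Sigma\subset\R$ with $\Sigma+\T=\Sigma$, and let
\[
d(y,t):=\dist(y-t,\Sigma)\in[0,\T].
\]

\begin{lemma}\label{barriers}
If $\epsilon>0$ is small and $C$ is large, then $\epsilon d^2$ is a subsolution of \eqref{K}, $Cd$ is a supersolution, and $\epsilon d^2\leqslant Cd$.
\end{lemma}

\begin{proof}
Both functions are constant in the direction $(1,1)$. So a test function $\phi$ touching either of them satisfies $\phi_t=-q$ at the point of contact, where $q:=\phi_y$.

Let $\phi$ touch $\epsilon d^2$ from above. Since $d$ is $1$-Lipschitz in $y$, we have $|q|\leqslant2\epsilon d$. If $2\epsilon\T\leqslant1$ and $4M\epsilon\leqslant\delta$, then (H4) and \eqref{taylor} give
\[
-q+K(y,q,\epsilon d^2)\leqslant Mq^2-\delta\epsilon d^2\leqslant(4M\epsilon-\delta)\,\epsilon d^2\leqslant0.
\]

Let $\phi$ touch $Cd$ from below. If $d=0$ at the point of contact, then $-q+K(y,q,0)\geqslant0$ by \eqref{taylor}. If $d>0$, let $s\in\Sigma$ be a nearest point to $y-t$. Then $\phi$ also touches $C|y-t-s|$ from below, at a point where this function is smooth. Hence $|q|=C$, and
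\[
-q+K(y,q,Cd)\geqslant K(y,q,0)-C(1+\kappa\T)\geqslant0
\]
for large $C$, by \eqref{growth}. Finally, $\epsilon d^2\leqslant Cd$ as soon as $C\geqslant1$.
\end{proof}

Fix such $\epsilon$ and $C$. By Perron's method (Proposition \ref{perron}), there is a \emph{largest} upper semicontinuous subsolution $v$ of \eqref{K} on $\R^2$ such that
\begin{equation}\label{between}
\epsilon d^2\leqslant v\leqslant Cd,
\end{equation}
and its lower semicontinuous envelope is a supersolution.

\begin{lemma}\label{lip}
The function $v$ is Lipschitz. Hence it is a viscosity solution of \eqref{K}.
\end{lemma}

\begin{proof}
Put $R:=C\T$, so that $0\leqslant v\leqslant R$. By \eqref{growth} we can choose $A\geqslant C$ such that, for $0\leqslant r\leqslant R$,
\begin{equation}\label{choice}
K(y,q,r)>A\quad\Longrightarrow\quad (qK_q-K)(y,q,r)\geqslant\kappa(1+R).
\end{equation}
Define $z\geqslant v$ by
\[
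1+z(y,t):=\max_{h\geqslant0}\,e^{-Ah}\big(1+v(y,t-h)\big).
\]
Only $h\leqslant A^{-1}\log(1+R)$ can compete with $h=0$, so the maximum is attained and $z$ is upper semicontinuous. Also $z\leqslant Cd$, because
\[
1+v(y,t-h)\leqslant1+Cd(y,t)+Ch\leqslant e^{Ah}\big(1+Cd(y,t)\big).
\]

We show that $z$ is a subsolution. Let $\phi$ touch $z$ from above at $(y,t)$. Let $r,q,a$ be the values of $\phi,\phi_y,\phi_t$ there, let $h$ attain the maximum, and put $\lambda:=e^{Ah}\geqslant1$. For small $s\geqslant-h$, using $h+s$ in the definition of $z(y,t+s)$ gives $1+\phi(y,t+s)\geqslant e^{-As}(1+r)$, with equality at $s=0$. Therefore
\begin{equation}\label{time}
a\geqslant-A(1+r),\quad\text{with equality if }h>0.
\end{equation}
Next, $\lambda\big(1+\phi(\cdot,\cdot+h)\big)-1$ touches $v$ from above at $(y,t-h)$. Using (H4) and convexity, and evaluating $K$ and $K_q$ at $(y,q,r)$ in the last line, we get
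\begin{align*}
0&\geqslant\lambda a+K\big(y,\lambda q,\,r+(\lambda-1)(1+r)\big)\\
&\geqslant\lambda a+K(y,\lambda q,r)-(\lambda-1)\kappa(1+r)\\
&\geqslant\lambda(a+K)+(\lambda-1)\big[qK_q-K-\kappa(1+r)\big].
\end{align*}
If $h=0$, this says that $a+K\leqslant0$. If $h>0$ and $a+K>0$, then $K>A$ by \eqref{time}. The bracket is then nonnegative by \eqref{choice}, and the last line is positive, which is absurd. So $a+K\leqslant0$ in both cases.

By maximality, $z=v$. Thus every test function touching $v$ from above satisfies
\[
-A(1+R)\leqslant a\leqslant-K(y,q,r).
\]
By \eqref{growth}, this forces $|(q,a)|<N$ for some constant $N$. Given $\xi\in\R^2$, the function $v-N|\cdot-\xi|$ attains its maximum. It can do so only at $\xi$, since elsewhere the cone would be a test function with gradient of length $N$. Hence $v(\xi')\leqslant v(\xi)+N|\xi'-\xi|$ for all $\xi,\xi'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
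A translation of $\R^2$ that preserves $K$ and $d$ permutes the subsolutions satisfying \eqref{between}, so it preserves the largest one. Hence $v$ is $\T$-periodic in $y$, and $\tau$-periodic in $t$ whenever $\Sigma+\tau=\Sigma$. By Lemma \ref{lip}, formula \eqref{subst} defines a Lipschitz viscosity solution $w$ of \eqref{E}.

By \eqref{between}, the zero set of $v(\cdot,t)$ is exactly $\Sigma+t$. So $\tau>0$ is a period of $w$ if and only if $\Sigma+\tau=\Sigma$. Now take
\[
\Sigma=[0,\ell]+\frac{\T}{n}\Z,\qquad 0\leqslant \ell<\frac{\T}{n}.
\]
Then $w$ has least period $\T/n$. At every time, the zero set of $v$ in $[0,\T)$ has measure $n\ell$. So different values of $\ell$ give solutions that are not time translates of each other.
\end{proof}

\subsection{Two complements}

Neither of the following remarks is needed for Theorem \ref{main}.

\begin{remark}\label{unique}\rm
The only viscosity solution of \eqref{S} is $u_+$. To see this, let $v$ be a $\T$-periodic viscosity solution of $K(y,v',v)=0$. By coercivity it is Lipschitz, so it solves the equation a.e. Testing with constants and using (H4) gives $\min v\leqslant0\leqslant\max v$, so $v(y_0)=0$ for some $y_0$. By \eqref{taylor} and (H4), $v'\leqslant\kappa\max\{v,0\}$ a.e. Gronwall's inequality gives $v\leqslant0$ on $[y_0,+\infty)$, hence everywhere. Then $v'\leqslant0$, and periodicity yields $v\equiv0$.
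\end{remark}

\begin{remark}\label{average}\rm
The construction also applies under the averaged condition of \cite{XYZ}. Replace (H4) by $|H_u|\leqslant\kappa$, and replace $u_+$ by a smooth solution of \eqref{S} along which $H_p\neq0$. Assume that the mean value $\mu$ of $K_r(\cdot,0,0)$ is negative. Only the subsolution has to be changed. As in \cite{XYZ}, take a positive $\T$-periodic function $\rho$ with $\rho'+K_r(y,0,0)\rho=\mu\rho$. If $\phi$ touches $\epsilon\rho(y)d^2$ from above, then $\phi_t+\phi_y=\epsilon\rho'd^2$ and $\phi_y=O(\epsilon d)$. Taylor's formula gives
\[
\phi_t+K(y,\phi_y,\epsilon\rho d^2)=\epsilon d^2\big(\mu\rho+O(\epsilon)\big)\leqslant0
\]
for small $\epsilon$. So $\epsilon\rho d^2$ can take the place of $\epsilon d^2$.
\end{remark}

\section{Appendix}

We collect the definitions and the standard facts used above.

\medskip
\noindent$\bullet$ {\bf Viscosity solutions and Perron's method.}
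Let $F$ be continuous on $\R^k\times\R\times\R^k$, and consider the equation $F(\xi,z,Dz)=0$ on $\R^k$. A $C^1$ function $\phi$ \emph{touches $z$ from above} at $\xi$ if $\phi\geqslant z$ near $\xi$ and $\phi(\xi)=z(\xi)$. An upper semicontinuous function $z$ is a \emph{subsolution} if $F(\xi,\phi(\xi),D\phi(\xi))\leqslant0$ for all such $\phi$ and $\xi$. \emph{Supersolutions} are lower semicontinuous and are defined with the inequalities reversed. A \emph{viscosity solution} is a continuous function that is both.

\begin{proposition}[{\cite{I}; see also \cite[Chapter V, Section 2]{BCD}}]\label{perron}
Let $f$ be a continuous subsolution and $g$ a continuous supersolution, with $f\leqslant g$. Then the family of subsolutions $z$ with $f\leqslant z\leqslant g$ has a largest element $v$, and the lower semicontinuous envelope $v_*$ is a supersolution.
\end{proposition}

This statement needs neither monotonicity of $F$ in $z$ nor a comparison principle, as its two local steps show. First, the upper semicontinuous envelope of the supremum of the family is a subsolution, and it lies below $g$ because $g$ is continuous. Second, if $v_*$ failed the supersolution test at $\xi$, then $v_*(\xi)<g(\xi)$, because $g$ passes the test. One could then raise $v$ near $\xi$ without leaving the family.

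\medskip
\noindent$\bullet$ {\bf Forward weak KAM solutions.}
Let $L(x,\eta,u):=\sup_p\{p\eta-H(x,p,u)\}$ be the Lagrangian, so that $H(x,p,u)=\sup_\eta\{p\eta-L(x,\eta,u)\}$.

\begin{definition}\rm
A continuous function $u$ on $\ci$ is a \emph{forward weak KAM solution} of \eqref{S} if
\begin{equation}\label{dom}
u(\gamma(t))-u(\gamma(0))\leqslant\int_0^tL\big(\gamma(s),\dot\gamma(s),u(\gamma(s))\big)\,ds
\end{equation}
for every piecewise $C^1$ curve $\gamma$ and every $t>0$, and if each $x$ is the initial point of a $C^1$ curve $\gamma_x:[0,+\infty)\to\ci$ for which equality holds for all $t>0$.
\end{definition}

\begin{proposition}\label{forward}
Let $u$ be a forward weak KAM solution of \eqref{S}.
\begin{itemize}
\item[(1)] $u$ is Lipschitz, and $H(x,u'(x),u(x))=0$ for all $x\in\mathcal D(u)$.
\item[(2)] If $\phi$ is differentiable at $x$ and $u-\phi$ has a local maximum at $x$, then $H(x,\phi'(x),u(x))\geqslant0$.
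\end{itemize}
\end{proposition}

\begin{proof}
For (2), note that $\phi(\gamma_x(t))-\phi(x)\geqslant u(\gamma_x(t))-u(x)$ for small $t>0$. Divide by $t$, use equality in \eqref{dom}, and let $t\to0$. This gives $\phi'(x)\dot\gamma_x(0)\geqslant L(x,\dot\gamma_x(0),u(x))$, so $H\geqslant0$.

For (1), apply \eqref{dom} to the curves $x+s\eta$. With $\eta=\pm1$ it shows that $u$ is Lipschitz. At $x\in\mathcal D(u)$ it gives $u'(x)\eta\leqslant L(x,\eta,u(x))$ for all $\eta$, so $H\leqslant0$. The reverse inequality is (2) with $\phi=u$.
\end{proof}

\end{document}
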